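\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\RK}{\mathcal{R}}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Convolution equations with monotone symbols]{Characteristic equations for convolution operators with monotone symbols on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the eigenvalue problem for an even convolution kernel on a finite interval, assuming only that the Fourier transform of the kernel decreases with the frequency. We give a closed representation of the eigenfunctions and prove that the Wiener--Hopf characteristic equation is asymptotically exact at almost every frequency where the symbol has a non-zero derivative. No smoothness or decay of the kernel is required. For symbols of power type we bound the remainder uniformly in the index and in the length of the interval, approximate the eigenfunctions to the same order, and compute the leading term of the remainder, which shows that the bound is optimal. For exponentially decaying symbols the characteristic equation holds up to frequencies exponentially large in the length, and an example shows that this range cannot be enlarged except through the constant in the exponent. The results also apply to unbounded symbols, including all complete Bernstein functions of the Laplacian.
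\end{abstract}

\maketitle

\section{Introduction}

Let $A:=(-a,a)$ and let $K$ be an even kernel whose Fourier transform $\hat K(k)$ decreases with $|k|$. This paper concerns the equation
\begin{equation}\label{eq:main}
\int_A K(x-t)f(t)\,dt=\lambda f(x),\qquad x\in A.
\end{equation}
Closed-form solutions are rare. What one expects instead is a characteristic equation: if the $n$-th largest eigenvalue is written as $\lambda_n=\hat K(\kappa_n)$, then
\begin{equation}\label{eq:rule}
a\kappa_n+\theta(\kappa_n)\approx \frac{n\pi}{2},
\end{equation}
where $\theta$ is the phase shift of the Wiener--Hopf problem on a half-line.

For exponentially decaying kernels, large interval results go back to Hutson \cite{Hu}. Widom treated the extreme eigenvalues for large $a$ \cite{Wi61} and the limit $n\to\infty$ for fixed $a$ \cite{Wi64}. Our starting point is the work of Ponomarev \cite{Po} on algebraically decaying $C^2$ kernels for which $\hat K$ is strictly monotone and $C^1$ on $(0,\infty)$. Its main result, Theorem 3.1 there, represents an eigenfunction by a formula in which one term depends on the eigenfunction itself. Discarding that term leads to \eqref{eq:rule}, but this step is only sketched in \cite{Po}.

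Rigorous versions of \eqref{eq:rule} are known in two neighbouring settings. For Toeplitz matrices they hold for smooth symbols \cite{DIK} and for symbols in weighted Wiener algebras contained in $C^1$ \cite{BBGM15,BBGM17}. Wszo{\l}a \cite{Ws} recently treated all eigenvalues for the symbol $|2\sin(k/2)|^\alpha$, $0<\alpha<2$, with remainder $O(n^{-\alpha})$ in the characteristic equation. For the fractional Laplacian on an interval, Kwa\'snicki \cite{Kw12} obtained the eigenvalues with error $O(1/n)$. Kaleta, Kwa\'snicki and Ma{\l}ecki \cite{KKM} extended this to $\phi(-\Delta)$, where $\phi$ is a complete Bernstein function with $\xi\phi'(\xi)\to\infty$. Zhang \cite{Zh} has now found the term of order $n^{-2}$, and the next one, for the fractional Laplacian, and has raised the question of more general $\phi$. The proofs in \cite{Kw12,KKM,Zh,Ws} use completely monotone corrections to the half-line eigenfunctions, which a general monotone symbol does not provide.

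Put $\psi:=\hat K(0)-\hat K$. We prove the following.
\begin{enumerate}
\item With no hypothesis beyond monotonicity, \eqref{eq:rule} is asymptotically exact as $a\to\infty$ at every $\kappa$ where $\psi'(\kappa)$ exists and is positive, provided that the singular integral defining $\theta$ is truncated at distance $1/a$. The truncation can be removed exactly when the principal value exists. This happens at almost every such $\kappa$, but it can fail under the assumptions of \cite{Po} (Theorem \ref{thm:general}).
\item For symbols of power type, the remainder in \eqref{eq:rule} and the $L^2$ error of an explicit approximate eigenfunction are at most
$C\psi(1/a)/(n\psi(\kappa_n))$, uniformly in $n$ and $a$. The leading term of the remainder is $(-1)^nK(2a)/(\kappa_n\psi(\kappa_n))$ (Theorem \ref{thm:sharp}). Unbounded $\psi$ are allowed, and the error $O(1/n)$ of \cite{KKM} becomes $O(1/n^2)$ for every complete Bernstein function.
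\item For exponentially decaying symbols, such as the examples of \cite{Po}, \eqref{eq:rule} holds for $\kappa_n\le e^{ca}$ (Theorem \ref{thm:exp}). For $\hat K=e^{-|k|}$ it fails when $\kappa_n\ge e^{13a}$.
\end{enumerate}

Dividing the symbol by $k^2-\kappa^2$ to obtain a positive weight is a standard step, common to \cite{Po,Kw11,DIK,BBGM15}. We do not then construct quasimodes or invert a Hankel operator. We enclose the symbol between two symbols of Bernstein--Szeg\H{o} type, for which \eqref{eq:rule} is exact, in the spirit of the Chebyshev--Markov--Stieltjes inequalities. The exactly solvable case is classical de Branges theory \cite{dB}.

Section \ref{sec:props} contains the assumptions and the representation theorem, and Section \ref{sec:comp} the comparison argument. Sections \ref{sec:large} and \ref{sec:unif} derive the asymptotic results. Section \ref{sec:ill} gives examples and shows sharpness, and Section \ref{sec:concl} lists what remains open.

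\section{Assumptions and solution properties}\label{sec:props}

We use $\hat f(k):=\int e^{ikx}f(x)\,dx$, so that our frequency is $2\pi$ times that of \cite{Po}. We write $\sinc t:=t^{-1}\sin t$ and $\mathcal Hf(x):=\pi^{-1}\,\mathrm{p.v.}\int f(t)(x-t)^{-1}dt$. The notation $X\lesssim Y$ means $X\le CY$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. ``Type'' means exponential type. We set $e_n:=\cos$ for odd $n$ and $e_n:=\sin$ for even $n$.

Let $\D$ be the space of Fourier transforms $F$ of functions in $L^2(A)$ such that $\int\psi|F|^2<\infty$. With $\Lambda:=\hat K(0)-\lambda$ and $F:=\hat f$, equation \eqref{eq:main} reads
\begin{equation}\label{eq:weak}
\int_\R(\psi-\Lambda)F\overline G\,dk=0\qquad\text{for all }G\in\D.
\end{equation}
We work with \eqref{eq:weak}, which also makes sense for unbounded $\psi$. Away from the origin, $K$ is minus the inverse Fourier transform of $\psi$, and we take this as the definition of $K$ in the unbounded case. The following is assumed throughout.

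\begin{assumption}\label{as:mono}
$\psi\not\equiv0$ is even and non-decreasing on $[0,\infty)$, $\psi(0)=\psi(0^+)=0$, and $\psi(2k)\lesssim\psi(k)$ for large $k$.
\end{assumption}

For \eqref{eq:main} this only asks that $\hat K$ be bounded, even and non-increasing in $|k|$. Jumps and intervals of constancy are allowed. The next two assumptions are used only in Section \ref{sec:unif}.

\begin{assumption}\label{as:power}
$\psi\in C^\infty(0,\infty)$, $\psi'>0$, and for some $L\in(0,\infty]$ and every $j\ge1$,
\[
k^j|\psi^{(j)}(k)|\le M_j\psi(k)\quad(k>0),\qquad
k^{j-1}|\psi^{(j)}(k)|\le M_j\psi'(k)\quad(0<k\le2L).
\]
\end{assumption}

\begin{assumption}\label{as:exp}
$\psi$ is bounded, $\psi\in C^3[1,\infty)$, and on $[1,\infty)$ we have $\psi'>0$ and $|\psi''|+|\psi'''|\lesssim\psi'$.
\end{assumption}

If $\psi$ is bounded, the compression of $\psi(\infty)-\psi$ to $A$ is compact and positive definite. Otherwise the form $\int\psi|F|^2$ has compact resolvent. In both cases \eqref{eq:weak} has eigenvalues $\Lambda_1\le\Lambda_2\le\dots$ in $(0,\psi(\infty))$, given by the min-max principle, with real normalised eigenfunctions $f_n\in L^2(A)$. We put $N_a(\Lambda):=\#\{n:\Lambda_n\le\Lambda\}$, and we write $\Lambda_n=\psi(\kappa_n)$ whenever this determines $\kappa_n>0$.

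\begin{lemma}\label{lem:parity}
Every $\Lambda_n$ is simple, and $f_n$ has the parity of $e_n$.
\end{lemma}

For Toeplitz matrices such interlacing is due to Trench \cite{Tr}. Simplicity is proved in \cite{Po} for smooth kernels and in \cite{KW} for a large class of complete Bernstein functions.

\begin{proof}
Let $\Lambda_j^e$ and $\Lambda_j^o$ be the eigenvalues in the even and odd subspaces. Given $\Lambda\in(0,\psi(\infty))$, put $Q(F):=\int(\psi-\Lambda)|F|^2$ and choose $\kappa>0$ with $(\psi-\Lambda)(k^2-\kappa^2)\ge0$. If $0\ne F\in\D$ and $F(0)=0$, then $F/k\in\D$ and
\[
Q(F/k)-\kappa^{-2}Q(F)=\int(\psi-\Lambda)(k^{-2}-\kappa^{-2})|F|^2\,dk<0 .
\]
For $\Lambda=\Lambda_j^o$, division by $k$ maps the span of the first $j$ odd eigenfunctions onto a $j$-dimensional even space on which $Q<0$. Hence $\Lambda_j^e<\Lambda_j^o$. For $\Lambda=\Lambda_{j+1}^e$, the span of the first $j+1$ even eigenfunctions has a $j$-dimensional subspace with $F(0)=0$, and the same argument gives $\Lambda_j^o<\Lambda^e_{j+1}$.
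\end{proof}

If $\psi-\Lambda$ changes sign at $\kappa>0$ and vanishes nowhere else on $[0,\infty)$, we define
\begin{equation}\label{eq:V}
V_\kappa(k):=\frac{k^2-\kappa^2}{\psi(k)-\Lambda}.
\end{equation}
We call $\kappa>0$ \emph{regular} if $\psi'(\kappa)$ exists in $(0,\infty)$. In that case we take $\Lambda=\psi(\kappa)$ and $V_\kappa(\pm\kappa):=2\kappa/\psi'(\kappa)$. By monotonicity, $V=V_\kappa$ then satisfies
\begin{equation}\label{eq:size}
V(k)\asymp\frac{1+k^2}{1+\psi(k)},\qquad k\in\R.
\end{equation}
For an even positive function $V$ and $k>0$ we set, when the integral converges,
\[
\vartheta_V(k):=\frac1\pi\int_0^\infty\frac{k}{t^2-k^2}\log\frac{V(t)}{V(k)}\,dt,\qquad \varphi_V(k):=ak+\vartheta_V(k).
\]
The truncated and the full phase shifts are
\begin{equation}\label{eq:theta}
\theta_a(\kappa):=\frac1\pi\int_{k>0,\ |k-\kappa|>1/a}\frac{\kappa}{k^2-\kappa^2}\log\frac{V_\kappa(k)}{V_\kappa(\kappa+1/a)}\,dk,\qquad
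\theta(\kappa):=\lim_{a\to\infty}\theta_a(\kappa).
\end{equation}
If $\kappa$ is regular and $\psi$ is $C^2$ near $\kappa$, then $\theta(\kappa)=\vartheta_{V_\kappa}(\kappa)$. This is the phase shift of \cite{Kw11}, and \eqref{eq:rule} with this $\theta$ is the pair of simplified characteristic equations of \cite{Po}.

For $V$ satisfying \eqref{eq:size}, let $\B_V$ be the space of entire functions of type at most $a$ with $\|F\|_V^2:=\int|F|^2/V<\infty$. For such $F$, the functions $e^{\pm iaz}F(z)/(z\pm i)$ belong to the Hardy spaces of the upper and lower half-planes, with norms $\lesssim\|F\|_V$. Thus $\B_V$ is a Hilbert space with a reproducing kernel $\RK_V$, which is real and symmetric on $\R^2$. By the Paley--Wiener theorem,
\begin{equation}\label{eq:D}
\D=\{F\in\B_V:\ kF\in\B_V\}.
\end{equation}

\begin{theorem}\label{thm:repr}
Let $\kappa$ be regular and $V=V_\kappa$. Then $\psi(\kappa)$ is an eigenvalue if and only if $\RK_V(-\kappa,\kappa)=0$. In that case the eigenfunction is given, up to a constant factor, by
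\begin{equation}\label{eq:repr}
\hat f(k)=\frac{\RK_V(k,\kappa)}{k+\kappa}.
\end{equation}
\end{theorem}

\begin{proof}
Equation \eqref{eq:weak} says that $(k+\kappa)F$ is orthogonal in $\B_V$ to $(k-\kappa)\D$. By \eqref{eq:D}, the latter space consists of all elements of $\B_V$ that vanish at $\kappa$. So $F\in\D$ is a solution exactly when $(k+\kappa)F$ is a multiple of $\RK_V(\cdot,\kappa)$. A non-zero such $F$ exists exactly when this kernel vanishes at $-\kappa$.
\end{proof}

The right-hand side of \eqref{eq:repr} depends only on $\psi$, $a$ and $\kappa$. It is defined by a positive definite problem, so it is stable under changes of $V$.

\section{Comparison with exactly solvable equations}\label{sec:comp}

Replacing $\psi(k)$ by $\psi(k/a)$ and $\kappa$ by $a\kappa$ reduces the problem to $a=1$. It preserves $\Lambda_n$ and $\theta$, and turns $\theta_a$ into $\theta_1$. We refer to this as passing to \emph{scaled variables}. In this section $a=1$.

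\begin{lemma}\label{lem:exact}
Let $U$ be an even entire function of type $\tau<2$ that satisfies \eqref{eq:size} on $\R$. Extend $\varphi_U$ to an odd function. Then
\begin{gather}
\varphi_U'(k)=1+\frac1{2\pi}\int_0^\infty\log\frac{U(k+t)U(k-t)}{U(k)^2}\,\frac{dt}{t^2}\ \ge\ 1-\frac\tau2,\label{eq:phiprime}\\
\RK_U(k,y)=\sqrt{U(k)U(y)}\,\frac{\sin(\varphi_U(k)-\varphi_U(y))}{\pi(k-y)},\qquad k,y\in\R.\label{eq:RU}
\end{gather}
Moreover, for $\kappa>0$:
\begin{itemize}
\item[(a)] if $\psi-\Lambda\ge(k^2-\kappa^2)/U$ a.e.\ and $\Lambda_n\le\Lambda$, then $n\pi/2\le\varphi_U(\kappa)$;
\item[(b)] if $\psi-\Lambda\le(k^2-\kappa^2)/U$ a.e.\ and $\Lambda_n\ge\Lambda$, then $n\pi/2\ge\varphi_U(\kappa)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $h^*(z):=\overline{h(\bar z)}$. By Akhiezer's factorisation theorem \cite[Thm 7.5.1]{Bo}, $U=hh^*$, where $h$ is entire and outer in the upper half-plane, $h(0)>0$, and $h^*/h$ is $e^{-i\tau z}$ times a Blaschke product. The Schwarz formula shows that $E:=e^{-iz}h$ equals $\sqrt U e^{-i\varphi_U}$ on $\R$. Also, $E^*/E$ is $e^{i(2-\tau)z}$ times a Blaschke product. This gives the inequality in \eqref{eq:phiprime}. The equality is the Cauchy--Riemann equation for $\log h$ combined with the Poisson formula. By Krein's theorem on entire functions of bounded type, $\B_U$ is the de Branges space of $E$, whose kernel is \eqref{eq:RU} \cite[Thm 19]{dB}.

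Define $t_j$ by $\varphi_U(t_j)=j\pi/2$, $j\in\mathbb Z$. The entire functions $\sqrt U\cos\varphi_U$ and $\sqrt U\sin\varphi_U$ are not in $\B_U$, because $E^*/E\to0$ along the positive imaginary axis. By \cite[Thm 22]{dB}, the kernels $\RK_U(\cdot,t_j)$ with $j$ odd form an orthogonal basis of $\B_U$, and so do those with $j$ even. Expand the even part of $F\in\D$ and its product with $k$ in the first basis, and the odd part and its product with $k$ in the second. This gives
\[
\int(k^2-\kappa^2)\frac{|F|^2}{U}\,dk=\sum_{j\ge1}c_j(t_j^2-\kappa^2)|\ell_j(F)|^2,\qquad \ell_j(F):=F(t_j)-(-1)^jF(-t_j),
\]
with $c_j>0$. Moreover, $F=0$ if all $\ell_j(F)$ vanish. The functions $F_j:=\sqrt U\,e_j(\varphi_U)/(k^2-t_j^2)$ lie in $\D$, and $\ell_i(F_j)\neq0$ exactly when $i=j$.

In case (a), the span of $\hat f_1,\dots,\hat f_n$ contains $F\ne0$ with $\ell_1(F)=\dots=\ell_{n-1}(F)=0$. The sum above is non-positive for this $F$, so $t_n\le\kappa$. In case (b), $t_n<\kappa$ would make $\int(\psi-\Lambda)|F|^2$ negative definite on the span of $F_1,\dots,F_n$, contradicting $\Lambda_n\ge\Lambda$.
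\end{proof}

Now let $V$ be an even Borel function satisfying \eqref{eq:size}. Suppose that for some $m\ge1$
\begin{equation}\label{eq:H}
\int_m^\infty\frac{\Omega(t)}{t^2}\,dt\le\frac1{24},\qquad\text{where}\quad \Omega(t):=\sup_{|x-y|\le t}\log\frac{V(x)}{V(y)}.
\end{equation}
The function $\Omega$ is non-decreasing and subadditive, and $\Omega(m)\le m/24$. Fix integers $p\ge1$ and $q\ge4$. For $j\in\mathbb Z$ and $\kappa\ge1$ define
\begin{gather*}
\omega_j:=\min_{\deg P<p}\ \sup_{|x-j|\le1}\frac{|V(x)-P(x)|}{V(j)},\qquad
\eta(k):=\sum_j\frac{\omega_j}{(1+|k-j|)^q},\\
\E(\kappa):=\sum_j\frac{\kappa\,\omega_j}{|j^2-\kappa^2|+\kappa}.
\end{gather*}
\emph{In the rest of this section, all constants depend only on $m$, $p$ and $q$.} In particular they do not depend on the constants in \eqref{eq:size}. We have $\eta\lesssim1$ and $\eta(x)\le(1+|x-y|)^q\eta(y)$. The weight $\kappa/(|k^2-\kappa^2|+\kappa)$ changes by a factor $\lesssim(1+t)^2$ over a distance $t$. Therefore
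\begin{equation}\label{eq:etaE}
\eta(\kappa)+\int_\R\frac{\kappa\,\eta(k)}{|k^2-\kappa^2|+\kappa}\,dk\lesssim\E(\kappa).
\end{equation}

\begin{lemma}\label{lem:approx}
There is an even entire function $U$ of type at most $1$ such that, on $\R$,
\[
0\le\rho:=\frac UV-1\lesssim\eta,\qquad |U'|+|U''|\lesssim V,\qquad \tfrac12\le\varphi_U'\lesssim1 .
\]
If $p=1$, then also $|U'|\lesssim\eta V$.
\end{lemma}

\begin{proof}
We use the classical Paley--Wiener--Ingham product. For $j\ge1$ let $s_j:=\inf\{t\ge m:\Omega(t)\ge\Omega(m)+j\}$, omitting infinite values. The counting function of the $s_j$ lies a.e.\ between $\Omega(t)-\Omega(m)-1$ and $\Omega(t)$, so $\sum1/s_j\le1/24$. Hence $S(t):=\prod_j\sinc(et/s_j)$ has type at most $e/24$ and satisfies $|S(t)|\lesssim e^{-\Omega(|t|)}$. Also $|S|\le1$ on $\R$ and $S\ge1/2$ on $[-1,1]$. With $l:=2p+q$, put
\[
\Psi(t):=S(t)^4\sinc^{2l}\bigl(t/(4l)\bigr).
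\]
Then $\Psi\ge0$ has type less than $1$, and $\Psi\gtrsim1$ on $[-1,1]$. By Bernstein's inequality, $|\Psi^{(i)}(t)|\lesssim(1+|t|)^{-2l}e^{-\Omega(|t|)}$ for $i\le2$. The Gram matrix of $1,t,\dots,t^{p-1}$ with weight $\Psi$ has a bounded inverse. So, multiplying $\Psi$ by an even polynomial of degree less than $p$ with bounded coefficients, we obtain $\Phi$ such that $\Phi*P=P$ whenever $\deg P<p$.

Let $P_j$ be a minimiser in the definition of $\omega_j$. On $[i,i+1]$ we have $|P_i-P_{i+1}|\le\omega_iV(i)+\omega_{i+1}V(i+1)$. This bound extends to all $x\in\R$ with an extra factor $C(1+|x-i|)^p$. Telescoping from $j$ to an integer nearest to $x$ gives, for $|k-j|\le1$,
\begin{equation}\label{eq:chain}
|V(x)-P_j(x)|\lesssim(1+|x-k|)^{p+q}e^{\Omega(|x-k|)}\eta(k)V(k).
\end{equation}
Consequently $|\Phi*V-V|\lesssim\eta V$. We also have $\Psi*(\eta V)\asymp\eta V$. For a sufficiently large constant $C_1$, the function
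\begin{equation}\label{eq:U}
U:=\Phi*V+C_1\Psi*(\eta V)
\end{equation}
therefore satisfies $0\le\rho\lesssim\eta$. It has polynomial growth and spectrum in $[-1,1]$, so it is entire of type at most $1$. Differentiating the kernels gives the bounds on $U'$ and $U''$; for $p=1$ we use $\Phi'*V=\Phi'*(V-P_j)$ and \eqref{eq:chain}. Finally, the logarithm in \eqref{eq:phiprime} is $O(t^2)$ for $t\le1$ and $O(1+\Omega(t))$ for $t\ge1$. This gives $\varphi_U'\lesssim1$.
\end{proof}

From now on $U$ is the function \eqref{eq:U}, and $r:=\log(U/V)$. The next theorem is the source of all our eigenvalue estimates.

\begin{theorem}\label{thm:comp}
Let $\kappa\ge1$.
\begin{itemize}
\item[(a)] If $\psi-\Lambda\ge(k^2-\kappa^2)/V$ a.e.\ and $\Lambda_n\le\Lambda$, then $n\pi/2\le\varphi_U(\kappa)+C\E(\kappa)$.
\item[(b)] If $\psi-\Lambda\le(k^2-\kappa^2)/V$ a.e.\ and $\Lambda_n\ge\Lambda$, then $n\pi/2\ge\varphi_U(\kappa)-C\E(\kappa)$.
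\item[(c)] If $p=1$ and $\theta_1$ is computed from $V$ as in \eqref{eq:theta}, then $|\vartheta_U(\kappa)-\theta_1(\kappa)|\lesssim\E(\kappa)$.
\item[(d)] If $V$ is $C^1$ on $[\kappa-1,\kappa+1]$, then $|\vartheta_U(\kappa)-\vartheta_V(\kappa)|\lesssim\E(\kappa)+\sup_{|k-\kappa|\le1}|r'(k)|$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\bar\eta:=C\eta$ be such that $0\le r\le\bar\eta$, and let $r_0$ be a constant with $\bar\eta\le r_0$. For an integer $\nu\ge1$ to be chosen, put
\[
y:=k^2-\kappa^2,\qquad D:=\nu(\kappa+\nu),\qquad w(k):=\frac1{|y|+D}.
\]
Since $\nu|k|\le|y|+D$, we have $w(x)\le(1+|x-x'|/\nu)^2w(x')$. The function
\[
Z(k):=4\sum_{j\in\mathbb Z}\Bigl(\sup_{|x-j\nu|\le\nu}\bar\eta(x)w(x)\Bigr)\sinc^4\frac{k-j\nu}{8\nu}
\]
is even and entire of type at most $1/(2\nu)$. It satisfies
\[
2\bar\eta w\le Z\le C_2r_0w\quad\text{on }\R,
\]
with an absolute constant $C_2$. We fix $\nu\ge2C_2r_0e^{r_0}$ and set $\delta:=D\sup_{|y|\le D}(e^{\bar\eta}-1)$. The condition $|y|\le D$ implies $||k|-\kappa|\le\nu+\nu^2$. Hence \eqref{eq:etaE} gives
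\begin{equation}\label{eq:cost}
\frac\delta\kappa+\kappa\int_\R Z\,dk\lesssim\E(\kappa).
\end{equation}
Let $y_\pm:=y\mp\delta$. Since $\delta\le De^{r_0}$, we have $|y_\pm|Z\le\nu/2$. The functions
\[
W_\pm:=(1\pm y_\pm Z/\nu)^\nu
\]
are therefore even, entire of type at most $1/2$, and bounded above and away from zero on $\R$. We claim that
\begin{equation}\label{eq:sandwich}
\frac{y_+}{W_+}\le e^ry\le\frac{y_-}{W_-}.
\end{equation}
Consider the first inequality. If $y\ge0$, then either $y_+\le0$, or $0<y_+\le y$ and $W_+\ge1$; both cases are clear. If $y<0$, then $W_+\le e^{-|y|Z}$, so
\[
|y_+|/W_+\ge(|y|+\delta)e^{|y|Z}\ge|y|e^{\bar\eta}.
\]
In the last step we used $|y|Z\ge\bar\eta$ when $|y|\ge D$, and the definition of $\delta$ when $|y|\le D$. The second inequality follows in the same way, with the two signs of $y$ exchanged.

Put $\kappa_\pm^2:=\kappa^2\pm\delta$. Dividing \eqref{eq:sandwich} by $U$ gives
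\[
\frac{k^2-\kappa_+^2}{UW_+}\le\frac{k^2-\kappa^2}{V}\le\frac{k^2-\kappa_-^2}{UW_-}.
\]
The functions $UW_\pm$ have type at most $3/2$, so Lemma \ref{lem:exact} applies to them. Suppose that $\kappa_-^2>0$. Then
\[
\varphi_{UW_\pm}(\kappa_\pm)=\varphi_U(\kappa_\pm)+\frac{\kappa_\pm}\pi\int_0^\infty\frac{\log W_\pm}{y_\pm}\,dk=\varphi_U(\kappa)+O(\E(\kappa)),
\]
by \eqref{eq:cost} and the bounds $|\log W_\pm|\le2|y_\pm|Z$, $|\kappa_\pm-\kappa|\le\delta/\kappa\lesssim1$ and $\varphi_U'\lesssim1$. This proves (a) and (b). If $\kappa_-^2\le0$, the proof of (a) is unchanged. In that case (b) is trivial, because $\varphi_U(\kappa)\lesssim\kappa\le\delta/\kappa\lesssim\E(\kappa)$.

For (c) and (d), split the integrals at $|k-\kappa|=1$. On the outer part, replacing $\log U$ by $\log V$ costs $O(\E(\kappa))$ by \eqref{eq:etaE}. The normalising constants inside the logarithms differ by $O(\eta(\kappa))$, and they multiply an integral equal to $\frac12\log\frac{2\kappa+1}{2\kappa-1}\le1$. The inner part is $O(\sup|U'/U|)=O(\eta(\kappa))$ in case (c), and $O(\sup|r'|)$ in case (d).
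\end{proof}

For the eigenfunctions we need to compare the reproducing kernels as well.

\begin{lemma}\label{lem:kernel}
Let $y\in\R$ and $s(y):=\|\rho\,\RK_U(\cdot,y)\|_U$. Then
\begin{gather*}
\|\RK_V(\cdot,y)-\RK_U(\cdot,y)\|_V^2\le s(y)^2\lesssim V(y)\int\frac{\rho(k)^2\,dk}{(1+|k-y|)^2},\\
\Bigl|\RK_V(-y,y)-\RK_U(-y,y)+\int\rho(k)\RK_U(k,y)\RK_U(k,-y)\frac{dk}{U(k)}\Bigr|\le s(y)^2 .
\end{gather*}
\end{lemma}

\begin{proof}
The spaces $\B_U$ and $\B_V$ have the same elements, and $1/V=(1+\rho)/U$. Hence, for $G\in\B_V$,
\[
\langle\RK_V(\cdot,y)-\RK_U(\cdot,y),G\rangle_V=-\int\rho\,\RK_U(\cdot,y)\,\overline G\,\frac{dk}U .
\]
Since $\|G\|_U\le\|G\|_V$, the first inequality follows. The bound on $s(y)$ comes from \eqref{eq:RU} and $\varphi_U'\lesssim1$. For the second line take $G=\RK_V(\cdot,-y)$, apply the first inequality at $-y$, and use $s(-y)=s(y)$.
\end{proof}

\section{Asymptotic solution for $|A|\gg1$}\label{sec:large}

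\begin{theorem}\label{thm:general}
Suppose only Assumption \ref{as:mono}, and let $a\to\infty$.
\begin{itemize}
\item[(i)] If $\kappa$ is regular and $\Lambda=\psi(\kappa)$, then
\begin{equation}\label{eq:count}
N_a(\Lambda)=\Bigl\lfloor\frac2\pi\bigl(a\kappa+\theta_a(\kappa)\bigr)+o(1)\Bigr\rfloor .
\end{equation}
Along the values of $a$ for which $\Lambda=\Lambda_n$ for some $n$, and with a suitable sign of $f_n$,
\[
a\kappa+\theta_a(\kappa)-\frac{n\pi}2\to0,\qquad \|f_n-a^{-1/2}e_n(\kappa\,\cdot)\|_{L^2(A)}\to0 .
\]
\item[(ii)] In \eqref{eq:count}, $\theta_a(\kappa)$ can be replaced by a number independent of $a$ if and only if the finite limit $\theta(\kappa)$ exists. It exists for almost every regular $\kappa$.
\item[(iii)] Suppose that near a compact interval $I\subset(0,\infty)$ the derivative $\psi'$ is positive and has a modulus of continuity $\varpi(t)\ge t$. Then, uniformly for $\kappa_n\in I$,
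\[
\Bigl|a\kappa_n+\theta_a(\kappa_n)-\frac{n\pi}2\Bigr|\lesssim\frac1a\int_{1/a}^1\frac{\varpi(t)}{t^2}\,dt .
\]
\item[(iv)] Let $\Lambda$ and $\kappa$ be as in \eqref{eq:V}, with $\kappa$ not necessarily regular. Suppose that $|\psi(\kappa+t)-\Lambda|\lesssim|\psi(\kappa+t')-\Lambda|$ whenever $0<|t|\le2|t'|\le\kappa$. Then
\[
N_a(\Lambda)=\frac2\pi\bigl(a\kappa+\theta_a(\kappa)\bigr)+O(1).
\]
\end{itemize}
\end{theorem}

Part (iv) covers jumps of the symbol and critical points of finite order.

\begin{proof}
We pass to scaled variables, so that $\kappa\to\infty$, and take $p=1$, $q=4$. In (i)--(iii) let $V:=V_\kappa$. In (iv) let $V:=V_\kappa$ for $||k|-\kappa|\ge1$, and $V:=V_\kappa(\kappa+1)$ otherwise.

In all cases the hypotheses give $V(k)\asymp h(\max\{||k|-\kappa|,1\})$, where $h(t):=V_\kappa(\kappa+t)$ satisfies $h(t)\asymp h(t')$ for $t\le t'\le2t$. Hence $\Omega(t)\lesssim\log(2+t)$, and \eqref{eq:H} holds with a fixed $m$.

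Let $T\ge2$. On each component of $\{k\ge0:T/2\le|k-\kappa|\le3T\}$, the function
\[
\log V=\log|k^2-\kappa^2|-\log|\psi-\Lambda|
\]
is a difference of two monotone functions of bounded oscillation, so its total variation is $O(1)$. The sum of the $\omega_j$ with $T\le||j|-\kappa|\le2T$ is therefore $O(1)$. Their weights in $\E$ are at most $1/T$. Summing over dyadic $T$ gives
\begin{equation}\label{eq:Egen}
\E(\kappa)\lesssim\sum_{||j|-\kappa|\le T}\frac{\omega_j}{1+||j|-\kappa|}+\frac1T,\qquad T\ge2.
\end{equation}

(i) Multiply $\psi$ by a constant so that $V(\kappa)=1$. Differentiability means that $V(\kappa+t)\to1$ locally uniformly in $t$. So the sum in \eqref{eq:Egen} tends to zero for each fixed $T$, and $\E(\kappa)\to0$. Theorem \ref{thm:comp}(a)--(c) gives the statement on eigenvalues. Applied with $n=N_a(\Lambda)$ and $n=N_a(\Lambda)+1$, it gives \eqref{eq:count}.

By \eqref{eq:etaE}, $\eta(\kappa+t)\to0$ and $U(\kappa+t)\to1$ for each $t$. Dominated convergence in \eqref{eq:phiprime} gives $\varphi_U'(\kappa+t)\to1$, and so $\RK_U(\kappa+t,\kappa)\to\pi^{-1}\sinc t$. For $k\ge0$ we have
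\[
\frac{\kappa\sqrt{V(k)}}{k+\kappa}\lesssim1,\qquad |\RK_U(k,\kappa)|\lesssim\frac{\sqrt{V(k)}}{1+|k-\kappa|}.
\]
Lemma \ref{lem:kernel} and dominated convergence now show that
\[
\Bigl\|\frac{2\kappa}{k+\kappa}\RK_V(k,\kappa)-\frac1\pi\sinc(k-\kappa)\Bigr\|_{L^2(0,\infty)}\to0 .
\]
The statement on $f_n$ follows from Theorem \ref{thm:repr}, Lemma \ref{lem:parity} and Plancherel's theorem.

(iii) In the original variables, $|(\log V)'(\kappa+t)|\lesssim\varpi(|t|)/|t|$ and $|\log(V(\kappa+t)/V(\kappa))|\lesssim\varpi(|t|)$ for small $t$. Insert these bounds in \eqref{eq:Egen}, with $T$ a small fixed multiple of $a$, and apply Theorem \ref{thm:comp}.

(iv) Here $|V\cdot(\psi-\Lambda)-(k^2-\kappa^2)|\le C\kappa$ a.e. So parts (a) and (b) of Theorem \ref{thm:comp} apply with $\kappa^2$ replaced by $\kappa^2+C\kappa$ and $\kappa^2-C\kappa$, respectively. This moves $\kappa$, and hence $\varphi_U(\kappa)$, by $O(1)$. By \eqref{eq:Egen}, $\E\lesssim1$ at all three points. Theorem \ref{thm:comp}(c) finishes the proof.

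(ii) We return to the original variables. Sufficiency is clear. For necessity, note that $\theta_{a+t}-\theta_a\to0$ uniformly for bounded $t$. Suppose that $\theta_a$ stays away from a number $\theta_*$ along a sequence. After bounded changes of $a$, a multiple of $\pi/2$ lies midway between $a\kappa+\theta_a$ and $a\kappa+\theta_*$, up to $o(1)$. So \eqref{eq:count} cannot hold with both.

It remains to prove that
\begin{equation}\label{eq:pv}
\mathrm{p.v.}\int_{|k-\kappa|<\varepsilon}\log\frac{\psi(k)-\psi(\kappa)}{k-\kappa}\,\frac{dk}{k-\kappa}
\end{equation}
exists for small $\varepsilon$ at almost every regular $\kappa$. We use the following theorem on Calder\'on commutators \cite{CMM,CDM} (see \cite[Ch.~9]{MC}). If $g$ is Lipschitz, $\Gamma\in C^\infty(\R)$ and $u\in L^2(\R)$, then
\[
\mathrm{p.v.}\int\Gamma\Bigl(\frac{g(k)-g(x)}{k-x}\Bigr)\frac{u(k)}{k-x}\,dk
\]
exists for almost every $x$.

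The regular points are covered by countably many compact sets $X$ with the following property. For some $M\ge1$, the diameter of $X$ is less than $1/M$, and the difference quotient of $\psi$ between $\kappa\in X$ and $k$ lies in $[1/M,M]$ whenever $0<|k-\kappa|<1/M$. Let $g$ equal $\psi$ on $X$, be affine on the bounded gaps of $X$, and have slope $1$ on the unbounded ones. All difference quotients of $g$ lie in $[1/M,M]$, so \eqref{eq:pv} with $g$ in place of $\psi$ exists almost everywhere. Moreover, $|\psi(k)-g(k)|\le2M\dist(k,X)$ near $X$. For $\kappa\in X$ the two integrands thus differ by at most $2M^2\dist(k,X)/|k-\kappa|^2$. This is locally integrable for almost every $\kappa\in X$, by Marcinkiewicz's theorem \cite[Ch.~I, \S2.3]{St}.
\end{proof}

If $\psi$ is locally absolutely continuous, as it is in \cite{Po}, then it maps null sets and the set $\{\psi'=0\}$ to null sets. In that case \eqref{eq:count} holds with $\theta(\kappa)$ for almost every level $\Lambda\in(0,\psi(\infty))$.

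\section{Asymptotic solution uniform in the index}\label{sec:unif}

\begin{theorem}\label{thm:sharp}
Suppose that Assumption \ref{as:power} holds, $a\ge4/L$, and $a\psi(1/a)\le M_0\psi'(1/a)$. For each $n$ with $\kappa_n\le L$, put $\beta_n:=\psi(1/a)/\psi(\kappa_n)$, $V:=V_{\kappa_n}$ and
\[
g_n(x):=\int_0^\infty\frac{\sqrt{V(k)}\,\sin\bigl(\varphi_V(k)-\varphi_V(\kappa_n)\bigr)}{k^2-\kappa_n^2}\,e_n(kx)\,dk,
\]
where the integral is understood in the $L^2$ sense. Then
\begin{equation}\label{eq:two}
\Bigl|a\kappa_n+\theta(\kappa_n)-\frac{n\pi}2\Bigr|+\min_{c\in\R}\|f_n-cg_n\|_{L^2(A)}\le C\,\frac{\beta_n}n ,
\end{equation}
where $C$ depends only on $\psi$, $L$ and $M_0$. Moreover, $|K(2a)|\le C\psi(1/a)/a$, and uniformly as $\beta_n\to0$,
\begin{equation}\label{eq:three}
a\kappa_n+\theta(\kappa_n)=\frac{n\pi}2+(-1)^n\frac{K(2a)}{\kappa_n\psi(\kappa_n)}+o\Bigl(\frac{\beta_n}n\Bigr).
\end{equation}
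\end{theorem}

\begin{proof}
We use scaled variables, writing $L$ for $aL$. Let $0<\kappa\le L$, $V:=V_\kappa$, $\beta:=\psi(1)/\psi(\kappa)$ and $d(k):=|\psi(k)-\psi(\kappa)|$. With $M:=M_1$ we have $\psi(y)\le(y/x)^M\psi(x)$ for $y\ge x$. Also $\psi'(x)\asymp\psi'(y)$ when $x\asymp y$ and $x,y\le2L$.

\emph{Step 1: derivatives of $V$.} For $\kappa/2\le k\le2\kappa$ we use
\begin{equation}\label{eq:avg}
\frac1{V(k)}=\frac1{k+\kappa}\int_0^1\psi'(\kappa+u(k-\kappa))\,du .
\end{equation}
For $k\ge2\kappa$ we have $k^j|\psi^{(j)}(k)|\lesssim d(k)$. This follows from $k\psi'(k)\lesssim\psi(k)-\psi(k/2)$ if $k\le2L$, and from $\psi(k)\lesssim\psi(k)-\psi(L)$ otherwise. For $k\le\kappa/2$ we have $k^j|\psi^{(j)}(k)|\lesssim b(k)d(k)$, where $b(k):=k\psi'(k)/d(k)\lesssim1$. Hence, for each $j\ge1$,
\begin{equation}\label{eq:Vder}
|V^{(j)}|\lesssim k^{-j}V\quad(k>0),\qquad |V^{(j)}|\lesssim(bk^{-j}+\kappa^{-j})V\quad(0<k\le\kappa/2).
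\end{equation}
In particular $|\log(V(k)/V(\kappa))|\lesssim|\log(k/\kappa)|$, and so $|\theta(\kappa)|\lesssim1$.

\emph{Step 2: eigenvalues.} Let $\kappa\ge4$. Since $\psi(2)\lesssim\psi(1)\lesssim\psi'(1)\lesssim\psi(4)-\psi(2)$, we have $V\asymp V(0)$ on $[-2,2]$. With \eqref{eq:Vder} this gives $e^{\Omega(t)}\lesssim(1+t)^{M'}$ for some $M'$, so \eqref{eq:H} holds with a fixed $m$. Choose integers $q\ge M+M'+6$ and $p\ge M+q$.

We have $\beta\kappa^M\ge1$. Also $b(k)\lesssim\beta k^M$ for $1\le k\le\kappa/2$. Indeed, if $\psi(k)\le\psi(\kappa)/2$ then $b(k)\lesssim\psi(k)/\psi(\kappa)\le\beta k^M$, and otherwise $\beta k^M\ge1/2$. Thus \eqref{eq:Vder} gives $|V^{(p)}(k)|\lesssim\beta k^{-q}V(k)$ for $k\ge1$. Near the origin we use the identity
\begin{equation}\label{eq:ident}
V(k)=V(0)\Bigl(1-\frac{k^2}{\kappa^2}\Bigr)+\frac{\psi(k)}{\psi(\kappa)}V(k).
\end{equation}
Together these give $\omega_j\lesssim\beta(1+|j|)^{-q}$ for all $j$. Therefore
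\begin{equation}\label{eq:rho}
0\le r\le\rho\lesssim\eta\lesssim\beta(1+|k|)^{-q},\qquad \E(\kappa)\lesssim\beta/\kappa .
\end{equation}
Since $|r''|\lesssim1$ on $[1,\infty)$, Landau's inequality gives $|r'(k)|\lesssim(\beta k^{-q})^{1/2}\lesssim\beta k^{-3}$ for $k\ge\kappa/2$. Splitting the integral for $\vartheta_{e^r}(\kappa)$ at $\kappa/2$, we obtain
\begin{equation}\label{eq:shift}
\vartheta_U(\kappa)-\theta(\kappa)=-\frac1{2\pi\kappa}\int_\R r\,dk+O(\beta\kappa^{-2}).
\end{equation}
If $\kappa=\kappa_n\ge4$, Theorem \ref{thm:comp} now gives $\kappa+\theta(\kappa)-n\pi/2=O(\beta/\kappa)$. In particular $n\asymp\kappa$, and the first term of \eqref{eq:two} is bounded as claimed. If $\kappa_n<4$, Theorem \ref{thm:comp}(a) at $\kappa=4$ shows that $n\lesssim1$. Then $\beta_n/n\gtrsim1$ and \eqref{eq:two} is trivial. From now on $\kappa=\kappa_n\ge4$.

\emph{Step 3: eigenfunctions.} By \eqref{eq:rho}, the quantity $s$ of Lemma \ref{lem:kernel} satisfies
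\begin{equation}\label{eq:s}
s(\kappa)^2\lesssim V(\kappa)\beta^2/\kappa^2 .
\end{equation}
Let $r_1(k):=(r(k)-r(\kappa))/(k-\kappa)$. The bounds on $r$ and $r'$ give $\|r_1\|_{L^2(\R)}\lesssim\beta/\kappa$. On $(0,\infty)$ we have $\varphi_U-\varphi_V=-\frac12\mathcal Hr$ and
\[
\frac{\mathcal Hr(k)-\mathcal Hr(\kappa)}{k-\kappa}=\mathcal Hr_1(k).
\]
Let $R_1(k)$ be the right-hand side of \eqref{eq:RU} with $y=\kappa$ and with $V$ in place of $U$. Then
\[
|e^{-r(\kappa)}\RK_U(k,\kappa)-R_1(k)|\lesssim\sqrt{V(k)V(\kappa)}\,\bigl(|r_1(k)|+|\mathcal Hr_1(k)|\bigr),\qquad k>0.
\]
By monotonicity, $d(k)\gtrsim\psi'(\kappa)\min\{|k-\kappa|,\kappa\}$. Hence $V(k)/(k+\kappa)^2\lesssim V(\kappa)/\kappa^2$ for $k\ge0$. Lemma \ref{lem:kernel} and the $L^2$ boundedness of $\mathcal H$ yield
\[
\Bigl\|\frac{e^{-r(\kappa)}\RK_V(k,\kappa)-R_1(k)}{k+\kappa}\Bigr\|_{L^2(0,\infty)}
+\Bigl\|\frac{\RK_V(k,\kappa)-\RK_U(k,\kappa)}{k+\kappa}\Bigr\|_{L^2(0,\infty)}
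\lesssim\frac{V(\kappa)}\kappa\cdot\frac\beta\kappa .
\]
Since $\varphi_U'\asymp1$, we have $\RK_U(k,\kappa)\gtrsim V(\kappa)$ on an interval of fixed length about $\kappa$. So if $\beta/\kappa$ is small, the function \eqref{eq:repr} has $L^2(0,\infty)$ norm $\gtrsim V(\kappa)/\kappa$. Theorem \ref{thm:repr}, Lemma \ref{lem:parity} and Plancherel's theorem then bound the second term of \eqref{eq:two}. If $\beta/\kappa$ is not small, take $c=0$.

\emph{Step 4: the remainder.} For $|x|\ge2$ and every $t$, the Taylor polynomial of $\psi$ at $x$ of degree $p-1$ differs from $\psi(x+t)$ by $O(\psi(1)|x|^{M-p}|t|^p)$. Hence
\[
|\Phi*\psi-\psi|\lesssim\psi(1)(1+|k|)^{-2}.
\]
The spectrum of $\Phi*\psi$ lies in $[-1,1]$. So $K$ is continuous on $(1,\infty)$, and
\begin{equation}\label{eq:K2}
\int_\R(\Phi*\psi-\psi)\cos2k\,dk=2\pi K(2)=O(\psi(1)).
\end{equation}

Now let $\beta\to0$ along a sequence, so that $\kappa\to\infty$. By \eqref{eq:ident}, $V(k)/V(0)\to1$ for each $k$. The same holds for $U(k)/V(0)$, and dominated convergence in \eqref{eq:phiprime} gives $\varphi_U(k)\to k$. By Theorem \ref{thm:repr}, $\RK_V(-\kappa,\kappa)=0$. Lemma \ref{lem:kernel}, \eqref{eq:RU} and \eqref{eq:s} turn this into
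\[
\frac{\sin2\varphi_U(\kappa)}{2\pi\kappa}=\frac1{2\pi^2}\int_\R\rho(k)\,\frac{\cos2\varphi_U(\kappa)-\cos2\varphi_U(k)}{k^2-\kappa^2}\,dk+O\Bigl(\frac{\beta^2}{\kappa^2}\Bigr).
\]
We already know that $\varphi_U(\kappa)=n\pi/2+O(\beta/\kappa)$. Using \eqref{eq:rho} and dominated convergence, we deduce
\[
\varphi_U(\kappa)-\frac{n\pi}2=-\frac1{2\pi\kappa}\int\rho\,dk+\frac{(-1)^n}{2\pi\kappa}\int\rho\cos2k\,dk+o\Bigl(\frac\beta\kappa\Bigr).
\]
Subtract \eqref{eq:shift} and note that $\int(\rho-r)=O(\beta^2)$. This gives
\begin{equation}\label{eq:almost}
\kappa+\theta(\kappa)-\frac{n\pi}2=\frac{(-1)^n}{2\pi\kappa}\int\rho\cos2k\,dk+o\Bigl(\frac\beta\kappa\Bigr).
\end{equation}
Since $q>M'+1$, dominated convergence lets us replace $\rho=(U-V)/V$ by $(U-V)/V(0)$ in the last integral, with error $o(\beta)$. The second term of \eqref{eq:U} is integrable with spectrum in $[-1,1]$, so it contributes nothing. By \eqref{eq:ident},
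\[
\frac{\Phi*V-V}{V(0)}=\frac{\Phi*\psi-\psi}{\psi(\kappa)}+(\Phi*Y-Y),\qquad Y:=\frac\psi{\psi(\kappa)}\Bigl(\frac V{V(0)}-1\Bigr).
\]
The left-hand side and the first term on the right are $O(\beta(1+|k|)^{-2})$, and hence so is $\Phi*Y-Y$. Moreover, $|Y|\lesssim\beta(1+|k|)^{M+M'}$ and $Y/\beta\to0$ pointwise. So $(\Phi*Y-Y)/\beta\to0$ pointwise, and therefore in $L^1$. By \eqref{eq:K2}, the integral in \eqref{eq:almost} equals $2\pi K(2)/\psi(\kappa)+o(\beta)$. Undoing the scaling replaces $K(2)$ by $aK(2a)$ and $\kappa$ by $a\kappa_n$, which proves \eqref{eq:three}.
\end{proof}

\begin{corollary}\label{cor:roots}
In the setting of Theorem \ref{thm:sharp} there is $n_0$, independent of $a$, with the following property. If $n\ge n_0$ and $\kappa_n\le L/2$, then $a\kappa+\theta(\kappa)=n\pi/2$ has exactly one root $\tilde\kappa_n\in(0,L)$, and
\[
|\Lambda_n-\psi(\tilde\kappa_n)|\le C\,\frac{\psi(1/a)}{n^2}.
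\]
As $\beta_n\to0$,
\[
\Lambda_n=\psi(\tilde\kappa_n)+(-1)^n\frac{K(2a)\,\psi'(\tilde\kappa_n)}{a\tilde\kappa_n\psi(\tilde\kappa_n)}+o\Bigl(\frac{\psi(1/a)}{n^2}\Bigr).
\]
\end{corollary}

\begin{proof}
We have $\pi\theta(\kappa)=\int_0^\infty(u^2-1)^{-1}\log\bigl(V_\kappa(\kappa u)/V_\kappa(\kappa)\bigr)\,du$ and
\[
\kappa\,\partial_\kappa\log V_\kappa(\kappa u)=2-\frac{k\psi'(k)-\kappa\psi'(\kappa)}{\psi(k)-\psi(\kappa)},\qquad k=\kappa u.
\]
For $u\notin[1/2,2]$ the quotient is bounded, by Step 1 above. For $u\in[1/2,2]$ it is a weighted mean of $1+t\psi''(t)/\psi'(t)$ over $t$ between $\kappa$ and $k$. It is then within $O(|u-1|)$ of its bounded value at $u=1$. Hence $|\theta'(\kappa)|\lesssim1/\kappa$.

Since $\theta$ is bounded, every root satisfies $a\kappa=n\pi/2+O(1)$, as does $\kappa_n$. In that range $a\kappa+\theta(\kappa)$ has derivative $a(1+O(1/n))$, and $\psi$ and $\psi'$ vary by factors $1+O(1/n)$. The claims now follow from Theorem \ref{thm:sharp} and $k\psi'(k)\lesssim\psi(k)$.
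\end{proof}

Exponentially decaying symbols can satisfy Assumption \ref{as:power} only with finite $L$. The next result takes over at higher frequencies.

\begin{theorem}\label{thm:exp}
Under Assumption \ref{as:exp} there are $a_0,c,C>0$ such that
\[
\Bigl|a\kappa_n+\theta(\kappa_n)-\frac{n\pi}2\Bigr|\le\frac Ca\qquad\text{whenever } a\ge a_0\text{ and }2\le\kappa_n\le e^{ca}.
\]
\end{theorem}

\begin{proof}
Let $\kappa=\kappa_n$ and $V=V_\kappa$, in the original variables. On $[1,\infty)$, $\psi'$ changes by a bounded factor over a unit distance, and $e^{-Ck}\lesssim\psi'(k)\lesssim1$. We get $|V'|+|V''|\lesssim V$ on $[1,\infty)$. This follows from \eqref{eq:avg} if $|k-\kappa|\le1$, and from $\psi'(k)\lesssim|\psi(k)-\psi(\kappa)|$ otherwise. On $[0,3/2]$ we have $\psi(\kappa)-\psi\asymp1$, so $\log V$ has variation $O(1)$ there. Finally, for $k\ge0$,
\[
e^{-C\kappa}\lesssim\frac{|\psi(k)-\psi(\kappa)|}{\min\{1,|k-\kappa|\}}\lesssim1,
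\]
so $|\log V(k)-2\log(k+\kappa)|\lesssim\kappa$.

After scaling, with $\kappa$ still denoting the unscaled frequency, these bounds give $\Omega(t)\lesssim\log(2+t)+\min\{t/a,\kappa\}$. Therefore
\[
\int_m^\infty\frac{\Omega(t)}{t^2}\,dt\lesssim\frac{\log(2+m)}m+\frac{\log(a\kappa)}a .
\]
So \eqref{eq:H} holds with a fixed $m$ if $c$ is small and $a_0$ is large.

Take $p=2$ and $q=4$. Then $\omega_j\lesssim a^{-2}$ for $|j|\ge a+1$, and $\sum_{|j|<a+1}\omega_j\lesssim1$. Hence
\[
\E(a\kappa)\lesssim\frac1{a\kappa}+\frac{\log(a\kappa)}{a^2}\lesssim\frac1a .
\]
Within distance $2$ of $a\kappa$ we have $r\lesssim a^{-2}$ and $|r''|\lesssim1$, so $|r'|\lesssim1/a$ by Landau's inequality. Parts (a), (b) and (d) of Theorem \ref{thm:comp} finish the proof.
\end{proof}

\section{Illustrations}\label{sec:ill}

\subsection*{The kernels of \cite{Po}}
For $K(x)=\pi^{-1}(1+x^2)^{-1}$ we have $\psi=1-e^{-|k|}$. For $K(x)=(1+x^2)^{-3/2}$ we have $\psi'(k)=2k\mathsf K_0(k)$, where $\mathsf K_0$ is the modified Bessel function. Both symbols satisfy Assumption \ref{as:exp}. They also satisfy Assumption \ref{as:power} for every finite $L$, with a single $M_0$ for all $a\ge1$. So for large $a$ the remainder in \eqref{eq:rule} is controlled for all $n$ with $\kappa_n\le e^{ca}$. For $\kappa_n\le2$ it is $O(n^{-2})$ for the first kernel and $O(n^{-3}\log(1+n))$ for the second.

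For the first kernel, \eqref{eq:three} gives
\[
a\kappa_n+\theta(\kappa_n)-\frac{n\pi}2\sim\frac{(-1)^n}{\pi^3n^2}\qquad\text{as }n\to\infty,\ n/a\to0 .
\]
Thus the bound on the remainder in \eqref{eq:two} is attained. By uniformity, for each sufficiently large fixed $n$ the remainder does not tend to zero as $a\to\infty$.

\subsection*{Failure beyond the exponential range}
We keep $\hat K=e^{-|k|}$ and take $a\ge1$, $\kappa\ge2$. For $k\ge0$,
\[
\log\frac{V_\kappa(k)}{V_\kappa(\kappa)}=-\max\{\kappa-k,0\}+O\bigl(\log(1+|k-\kappa|)\bigr),
\]
so $\theta(\kappa)=\pi^{-1}\kappa\log2+O(\log^2\kappa)$.

We bound $\lambda_n$ by the displacement argument of Beckermann and Townsend \cite{BT}. They show that for $0<x<1$ and $l\ge0$ there is a rational function $R$ of type $(l,l)$ with
\[
\frac{\max_{[x,1]}|R|}{\min_{[-1,-x]}|R|}\le4e^{-l\pi^2/\mu},\qquad \mu:=\log\frac{2(1+\sqrt{1-x^2})}x\le\log\frac4x-\frac{x^2}4 .
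\]
Since $e^{-|k|}\le\sech k$, the eigenvalue $\lambda_n$ is at most the $n$-th eigenvalue of the operator $T$ on $L^2(A)$ with kernel
\[
\tfrac12\sech\frac{\pi(s-t)}2=\frac{e^{\pi(s+t)/2}}{e^{\pi s}+e^{\pi t}} .
\]
Let $X$ be multiplication by $e^{\pi(t-a)}$. Its spectrum is $[x,1]$ with $x=e^{-2\pi a}$. The operator $XT+TX$ has rank one, so $T-R(X)TR(-X)^{-1}$ has rank at most $l$. Taking $l=n-1$ and using $\|T\|\le1$, we get $e^{-\kappa_n}\le4e^{-(n-1)\pi^2/\mu}$. Consequently, for $\kappa_n\ge2$,
\[
a\kappa_n+\theta(\kappa_n)-\frac{n\pi}2\ge\frac{e^{-4\pi a}}{8\pi}\,\kappa_n-C(a+\log^2\kappa_n).
\]
The right-hand side tends to infinity as $a\to\infty$, uniformly for $\kappa_n\ge e^{13a}$. So the range in Theorem \ref{thm:exp} is optimal up to the value of $c$.

\subsection*{Complete Bernstein functions}
Let $\psi(k)=\phi(k^2)$, where $\phi\not\equiv0$ is a complete Bernstein function with $\phi(0)=0$. Its Stieltjes representation gives $\xi\phi'\le\phi$ and $\xi^j|\phi^{(j+1)}|\le(j+1)!\,\phi'$. Hence Assumption \ref{as:power} holds with $L=\infty$. For fixed $a$, Corollary \ref{cor:roots} gives
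\[
\Lambda_n=\phi(\tilde\kappa_n^2)+O(n^{-2})
\]
with no growth condition on $\phi$. It also gives the term of order $n^{-2}$ whenever $\phi$ is unbounded. For $\psi=|k|^\alpha$ we have $K(x)=c_\alpha|x|^{-1-\alpha}$ with $c_\alpha=\pi^{-1}\Gamma(1+\alpha)\sin(\pi\alpha/2)$. With $a=1$ that term is $(-1)^n\alpha c_\alpha2^{-1-\alpha}\tilde\kappa_n^{-2}$, in agreement with \cite[Thm 1.1]{Zh}.

\subsection*{Irregular symbols}
Suppose that $\psi(\kappa+t)-\psi(\kappa)=t+|t|/\log(1/|t|)$ for small $t$. This is compatible with all the assumptions of \cite{Po}: $\psi'$ is continuous and of bounded variation near $\kappa$, so the singularity contributes only $O(x^{-2})$ to the kernel and its derivatives. Here
\[
\theta_a(\kappa)=-\frac1\pi\log\log a+O(1).
\]
By Theorem \ref{thm:general}(ii), no phase independent of $a$ is correct at this point.

For $\hat K=\chi_{[-1,1]}$ and $0<\lambda<1$, Theorem \ref{thm:general}(iv) gives
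\[
\#\{n:\lambda_n\ge\lambda\}=\frac{2a}\pi+\frac1{\pi^2}\log\frac{1-\lambda}\lambda\,\log a+O(1).
\]
So the classical Landau--Widom law \cite{LW} is also a case of the truncated characteristic equation.

\section{Conclusion and outlook}\label{sec:concl}

For monotone symbols we have determined at which regular frequencies the characteristic equation \eqref{eq:rule} is asymptotically exact. For symbols of power type we have found the size and the leading term of its remainder. For exponentially decaying symbols we have found the order of its range of validity.

Several questions remain. We have not determined the best constant $c$ in Theorem \ref{thm:exp}, nor the equation that replaces \eqref{eq:rule} beyond that range. Theorem \ref{thm:general} says nothing at levels where the doubling condition of part (iv) fails. Our eigenfunction estimates are in $L^2$ only. For $\psi=|k|^\alpha$, Zhang \cite{Zh} also obtains uniform bounds, the number of zeros and a further term of the eigenvalue expansion, and we have not extended those results to general symbols.

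\end{document}
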